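\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lm}{Lemma}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}

\begin{document}
\title{Exact Permanence Exponents and Rates of Ergodicity\\ for a Stochastic Predator-Prey Model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper gives a sharp quantitative form of the permanence and ergodicity theorem for the stochastic predator-prey model with Beddington-DeAngelis response. Every correlation of the two noises is allowed, and the Lie bracket conditions previously assumed in the degenerate case are proved. For all parameters above the threshold, we find the exact power laws for the stationary probability of small densities and for the smallest densities along a trajectory. We also determine for which power weights the process is exponentially ergodic, and we compute the essential spectral radius for each weight. Near the threshold we obtain the exact exponent of convergence in total variation. An explicit example shows that this last formula cannot hold for all parameters.
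\end{abstract}

\section{Introduction}\label{sec:int}

Our subject is the coexistence of a predator and its prey in a fluctuating environment. Once coexistence is known, one wants to know how small the populations become and how fast the community forgets its initial state. We study these questions for the Beddington-DeAngelis functional response, which accounts for handling time and for interference among predators. The model is
\begin{equation}\label{me}
\begin{cases}
dx=x\Big(a_1-b_1x-\dfrac{c_1y}{m_1+m_2x+m_3y}\Big)dt+\alpha x\,dB_1,\\[2mm]
dy=y\Big(-a_2-b_2y+\dfrac{c_2x}{m_1+m_2x+m_3y}\Big)dt+\beta y\,dB_2,
\end{cases}
\end{equation}
where $a_i,b_i,c_i,m_1,m_2>0$, $m_3\ge0$, $\alpha\beta\neq0$, and the Brownian motions have correlation $\rho\in[-1,1]$. After a change of signs, $\alpha,\beta>0$. Put
$$A_1=a_1-\frac{\alpha^2}2,\quad A_2=a_2+\frac{\beta^2}2,\quad f(x)=\frac{c_2x}{m_1+m_2x},\quad g(y)=\frac{c_1y}{m_1+m_3y}.$$
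Both species die out if $A_1\le0$, so we assume $A_1>0$. The prey alone then has a Gamma stationary law $\mu_-$, and the invasion rate of the predator is $\lambda=\int f\,d\mu_--A_2$.

Du, Dang and Yin \cite{DDY} showed that the predator dies out if $\lambda<0$. For $\lambda>0$ and $\rho=0$ they proved permanence and convergence in total variation to a unique invariant probability measure $\mu^*$. For $|\rho|=1$ they obtained the same conclusion under two Lie bracket assumptions, the first of which they expected to hold for all parameters. Hening and Nguyen \cite{HN} later proved exponential convergence for general non-degenerate Kolmogorov systems. Bena\"im \cite{Be} extended the theory to degenerate systems satisfying bracket and accessibility conditions; see \cite{BBN,BCS} for related models and \cite{NS} for critical cases. The Lyapunov functions in \cite{HN,Be} involve a sufficiently small, unspecified power of the densities. These results therefore give some rate of convergence and some polynomial bound near the boundary, but identify neither.

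We obtain exact answers in terms of a quadratic polynomial $Q(p,q)$ and the principal eigenvalues $\Lambda_1(p)$, $\Lambda_2(q)$ of two explicit ordinary differential operators. Let $\cD$ be the convex set of $(p,q)\in(0,\infty)^2$ at which all three are negative. (The condition on $\Lambda_1$ is dropped in one explicit degenerate case.) For every $\rho$ and every $\lambda>0$ we prove that
$$\mu^*\{y<\eps\}=\eps^{\kappa_y+o(1)},\qquad \liminf_{t\to\infty}\frac{\ln y(t)}{\ln t}=-\frac1{\kappa_y}\ \text{ a.s.},\qquad \kappa_y=\sup_{(p,q)\in\cD}q,$$
with corresponding formulas for $x$ and for every monomial in $x$ and $y$. We also prove exponential ergodicity with no bracket assumption, and show that the essential spectral radius for the weight $x^{-p}y^{-q}$ is exactly $\exp(t\max\{Q,\Lambda_1,\Lambda_2\})$. For small $\lambda$, the exact exponent of convergence in total variation is $-\min\Lambda_2$.

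Several ideas come from other settings. Baxendale and Stroock \cite{BS} used the zero of a moment Lyapunov function to describe a stationary measure near an invariant set. The geometry of $\cD$ and the broken paths used below parallel the theory of reflected Brownian motion in a quadrant \cite{ADH,DM}. Extinction of a predator through a collapse of its prey was studied by WKB methods for a birth-death model in \cite{GM}. For the link between drift conditions and the essential spectral radius, see \cite{Wu}.

The paper proceeds as follows. Section \ref{sec:erg} analyzes the boundary dynamics and proves ergodicity. Section \ref{sec:per} finds the permanence exponents, and Section \ref{sec:rate} finds the rate near the threshold. Section \ref{sec:deg} verifies the bracket conditions and supplies the regularity needed for degenerate noise. Section \ref{sec:dis} contains an explicit example and states what remains open.

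\section{Ergodicity Above the Threshold}\label{sec:erg}

We work with $Z=(\ln x,\ln y)$. Points are written $z=(z_1,z_2)=(u,v)$, and always $x=e^u$, $y=e^v$. Unindexed letters $c,C$ denote positive constants that may change. With $N=m_1+m_2x+m_3y$ and a standard planar Brownian motion $W$,
\begin{equation}\label{sde}
dZ=F(Z)dt+\sigma dW,\qquad F=\Big(A_1-b_1x-\frac{c_1y}N,\ -A_2-b_2y+\frac{c_2x}N\Big).
\end{equation}
Here $\Sigma=\sigma\sigma^\top$ has entries $\Sigma_{11}=\alpha^2$, $\Sigma_{12}=\rho\alpha\beta$, $\Sigma_{22}=\beta^2$. Let $L$ be the generator and $P_t$ the transition kernel. Both $F_i$ are bounded above, and $F$ is bounded on each set $\{u,v\le C\}$. Thus \eqref{sde} has a global solution for every continuous path $W$, and $Z(t)$ is a $C^1$ function of $(z,a_2,W)$.

We begin with the boundary. Throughout, $\{i,j\}=\{1,2\}$. As $z_i\to-\infty$ the drift tends to $G^i(z_j)$, and as both coordinates tend to $-\infty$ it tends to $G^0$, where
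$$G^1=(A_1-g(y),-A_2-b_2y),\quad G^2=(A_1-b_1x,-A_2+f(x)),\quad G^0=(A_1,-A_2).$$
Let $\bar Z$ solve $d\bar Z=G^i(\bar Z_j)dt+\sigma dW$ with $\bar Z_i(0)=0$, $\bar Z_j(0)=s$. Continuous dependence gives, pathwise,
\begin{equation}\label{lim}
\begin{aligned}
(Z_i(t)-z_i,Z_j(t))&\to(\bar Z_i(t),\bar Z_j(t))&&\text{as } z_i\to-\infty,\ z_j\to s,\\
Z(t)-z&\to tG^0+\sigma W(t)&&\text{as } z_1,z_2\to-\infty.
\end{aligned}
\end{equation}
For $\theta=(p,q)$ define
$$Q(\theta)=-\theta\cdot G^0+\tfrac12\theta^\top\Sigma\theta=-pA_1+qA_2+\tfrac12(\alpha^2p^2+2\rho\alpha\beta pq+\beta^2q^2).$$
The generator of $\bar Z$ maps $e^{-kz_i}\phi(z_j)$ to $e^{-kz_i}\cL^i_k\phi(z_j)$, where
$$\cL^i_k\phi=\tfrac12\Sigma_{jj}\phi''+(G^i_j-k\Sigma_{12})\phi'+(\tfrac12k^2\Sigma_{ii}-kG^i_i)\phi.$$
In $L^2$ of its symmetrizing weight, $\cL^i_k$ is unitarily equivalent to $\frac12\Sigma_{jj}\partial^2+U^i_k$ on $L^2(\R)$, with
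$$U^i_k=\tfrac12k^2\Sigma_{ii}-kG^i_i-\frac{(G^i_j-k\Sigma_{12})^2}{2\Sigma_{jj}}-\tfrac12(G^i_j)'.$$
The top of its spectrum is
$$\Lambda_i(k)=\sup\Big\{\int\big(U^i_k\phi^2-\tfrac12\Sigma_{jj}\phi'^2\big):\ \phi\in C_c^\infty(\R),\ \int\phi^2=1\Big\}.$$
We use three standard facts about such operators. The number $\Lambda_i(k)$ is the increasing limit of the principal Dirichlet eigenvalues on $(-R,R)$. The resolvent at a real point above $\Lambda_i(k)$ preserves positivity. A positive square integrable eigenfunction has eigenvalue $\Lambda_i(k)$.

\begin{lm}\label{lm:Lam}
{\rm(a)} $\Lambda_i$ is finite and convex, and $\Lambda_i(k)\ge\min\{Q(\theta):\theta_i=k\}$.

{\rm(b)} $\Lambda_1(p)\le Q(p,0)<0$ for small $p>0$, locally uniformly in $a_2>0$.

{\rm(c)} If $\Lambda'<\Lambda_i(k)$, there is $c>0$ such that, for $T\ge1$ and $|s|\le1$,
$$\E_s\big[e^{-k\bar Z_i(T)};\,|\bar Z_j(T)|<1\big]\ge ce^{\Lambda'T}.$$
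\end{lm}

\begin{proof}
(a) The potential $U^i_k$ is quadratic in $k$ with leading coefficient $\frac12\Sigma_{ii}(1-\rho^2)\ge0$. It tends to $-\infty$ at $+\infty$ and to $\min\{Q:\theta_i=k\}$ at $-\infty$. Test functions spread over long intervals far to the left give the lower bound.

(b) We have $U^1_p-U^1_p(-\infty)\le\big(pc_1/m_1-b_2(a_2+p\Sigma_{12})/\beta^2\big)y\le0$ for small $p>0$.

(c) Take $R>1$ for which the principal Dirichlet eigenvalue $\Lambda^R$ exceeds $\Lambda'$, with positive eigenfunction $\phi$. The process $e^{-k\bar Z_i(t)-\Lambda^Rt}\phi(\bar Z_j(t))$, stopped when $|\bar Z_j|=R$, is a martingale. Hence $\E_s[e^{-k\bar Z_i(T-1)};|\bar Z_j(T-1)|<R]\ge ce^{\Lambda'T}$. Now apply the Markov property, noting that $\E_s[e^{-k\bar Z_i(1)};|\bar Z_j(1)|<1]$ is positive and lower semicontinuous in $s\in[-R,R]$.
\end{proof}

Next we relate $\Lambda_2$ to $\lambda$. Let $\pi(u)\propto\exp(2(A_1u-b_1e^u)/\alpha^2)$ be the density of $\ln x$ under $\mu_-$, and write $\pi\varphi=\int\varphi\pi$. Set
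$$\mathcal T\varphi(u)=\frac{2}{\alpha^2\pi(u)}\int_{-\infty}^u(\varphi-\pi\varphi)\pi,\qquad w_0=-\mathcal Tf,\qquad \Xi(w)=\alpha^2w^2+2\rho\alpha\beta w+\beta^2.$$
The ratio $\int_{-\infty}^u\pi/\pi(u)$ tends to $\alpha^2/(2A_1)$ at $-\infty$, and $\int_u^\infty\pi/\pi(u)$ tends to $0$ at $+\infty$. So $\mathcal T$ is bounded on $C_b(\R;\mathbb C)$, $w_0(-\infty)=\pi f/A_1>0$ and $w_0(+\infty)=0$. Also $w_0>0$, because $f$ is increasing. Since $w_0$ is not constant,
$$\varsigma^2:=\pi\,\Xi(w_0)>0\quad\text{for every }\rho\in[-1,1].$$

\begin{lm}\label{lm:H}
There is an analytic map $q\mapsto w_q\in C_b(\R;\mathbb C)$, defined for complex $q$ near $0$, real for real $q$ and independent of $a_2$, such that $H_q=\exp(-qv-q\int_0^uw_q)$ satisfies
\begin{equation}\label{LH}
LH_q=\big(\Lambda(q)+qJ_q\big)H_q,\qquad \Lambda(q)=-\lambda q+\tfrac12q^2\pi\,\Xi(w_q).
\end{equation}
Here $b_2y\le J_0\le Cy$ and $|J_q-J_0|\le C|q|y$. For small real $q$, $\Lambda(q)=\Lambda_2(q)$.
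\end{lm}

\begin{proof}
Solve $w_q=w_0+\frac q2\mathcal T\,\Xi(w_q)$ by the analytic implicit function theorem. Then
$$\tfrac12\alpha^2w_q'+(A_1-b_1x)w_q=\pi f-f+\tfrac q2\big(\Xi(w_q)-\pi\,\Xi(w_q)\big).$$
Substitution gives \eqref{LH} with $J_q=b_2y+(f(x)-c_2x/N)+w_qc_1y/N$, and $0\le f(x)-c_2x/N\le Cy$. The same computation shows that $\exp(-q\int_0^uw_q)$ is an eigenfunction of $\cL^2_q$ with eigenvalue $\Lambda(q)$. For small real $q$ it is positive and square integrable against the symmetrizing weight $\pi(u)e^{-2q\Sigma_{12}u/\alpha^2}$.
\end{proof}

We now describe the accessible region. If $|\rho|<1$, let $\cS=\R^2$. If $|\rho|=1$, put $r=\rho\beta/\alpha$ and $\ell=v-ru$, and regard $h=F_2-rF_1$ as a function of $(u,\ell)$. Following \cite{DDY}, let
$$c^*=\inf\{\ell:\sup_uh(u,\ell)\le0\},\qquad \cS=\{v-ru\le c^*\},$$
with $\inf\emptyset=\infty$. We call the case $\rho=1$, $c^*<\infty$ \emph{confined}. In that case $x\to0$ forces $y\to0$ within $\cS$. The next result is proved in Section \ref{sec:deg}.

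\begin{prop}\label{prop:reg}
{\rm(a)} For $t>0$, the map $(z,a_2)\mapsto P_t(z,\cdot)$ is continuous in total variation.

{\rm(b)} Let $\lambda\ge0$. Then $\cS$ is nonempty and invariant. For every $z$ and every open set $\cO$ meeting $\cS$, we have $P_t(z,\cO)>0$ for all large $t$.
\end{prop}

Let $K$ be compact, and let $a_2$ range over a compact interval on which $\lambda\ge0$. By (a), the laws $P_1(z,\cdot)$ overlap pairwise for $z$ near a point of $\cS$. By (b), any two laws $P_t(z,\cdot)$ and $P_t(z',\cdot)$ therefore overlap for large $t$. The mass of the overlap is continuous in $(z,z',a_2)$ and nondecreasing in $t$. By compactness and tightness, there are an integer $T$ and a compact set $K'$ such that $(P_T(z,\cdot)\wedge P_T(z',\cdot))(K')\ge c$ for all $z,z'\in K$ and all such $a_2$.

We use this as follows. Let $\eta=\omega\nu$ be a complex measure with $\nu=|\eta|$, $|\omega|=1$ and $\nu(K)>0$. Then
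\begin{equation}\label{phase}
\big(\nu P_T-|\eta P_T|\big)(K')\ge\frac{c}{\nu(K)}\iint_{K\times K}|\omega(z)-\omega(z')|^2\,\nu(dz)\nu(dz').
\end{equation}
To see this, write $(\1_K\eta)P_T$ as the integral of $\omega(z)P_T(z,\cdot)+\omega(z')P_T(z',\cdot)$ over $K\times K$ against $\nu\otimes\nu/(2\nu(K))$. On the overlap, the triangle inequality loses $2-|\omega(z)+\omega(z')|\ge\frac14|\omega(z)-\omega(z')|^2$.

Fix $\eps_0=\frac14\min\{b_1/\alpha^2,b_2/\beta^2\}$. For $\theta=(p,q)\in(0,\infty)^2$ define
$$V_\theta=x^{-p}y^{-q}e^{\eps_0(x+y)},\qquad \Gamma(\theta)=-\max\{Q(p,q),\Lambda_1(p),\Lambda_2(q)\}.$$
Let $\cM_\theta$ be the space of complex measures with finite norm $\|\eta\|_\theta=|\eta|(V_\theta)$. Suppose that $0<\eps\le2\eps_0$ and that $\ln V-\eps(x+y)$ has bounded first and second derivatives in $z$. Then
\begin{equation}\label{infty}
LV/V\le-\tfrac\eps2(b_1x^2+b_2y^2)+C(1+x+y).
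\end{equation}
In particular, $P_tV_\theta^n\le e^{Ct}V_\theta^n$ for $n=1,2$.

\begin{lm}\label{lm:lyap}
If $\gamma<\Gamma(\theta)$, there is a smooth $V$ with $cV_\theta\le V\le CV_\theta$ and $LV\le-\gamma V+C$. In the confined case this holds on $\cS$ with $\Lambda_1$ omitted from $\Gamma$.
\end{lm}

\begin{proof}
Fix $\gamma<\gamma'<\Gamma(\theta)$ and an index $i$, and write $\cL=\cL^i_{\theta_i}$. For $\phi=\exp\int\zeta$ put $\mathcal R(\zeta)=\cL\phi/\phi$. This expression is convex in $\zeta$, and it is affine and increasing in $\zeta'$. Let
$$\zeta_0(s)=-\theta_j+\eps_0e^s,\qquad \zeta_1(s)=-\theta_j-\delta+2\eps_0e^s.$$
Both $\mathcal R(\zeta_0)$ and $\mathcal R(\zeta_1)$ tend to $-\infty$ at $+\infty$. At $-\infty$ they tend to $Q(\theta)$ and $Q(\theta)+O(\delta)$. For small $\delta>0$, both are thus below $-\gamma'$ outside a compact interval.

Put $\psi=\exp\int\zeta_1$ and choose $0\le\chi\in C_c^\infty$ with $\chi\ge(\cL+\gamma')\psi$. Since $-\gamma'>\Lambda_i(\theta_i)$, the smooth function $\phi=\psi+(-\gamma'-\cL)^{-1}\chi$ satisfies $\phi\ge\psi$ and $\cL\phi\le-\gamma'\phi$. Let $\zeta=\phi'/\phi$. As $\phi/\exp\int\zeta_0\to\infty$ at both ends, we have $\zeta<\zeta_0$ on intervals arbitrarily far to the left and $\zeta>\zeta_0$ on intervals arbitrarily far to the right.

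Take a cutoff $\chi_1$ that rises from $0$ to $1$ on one such left interval and falls back to $0$ on one such right interval. Then $\chi_1'(\zeta-\zeta_0)\le0$. By convexity, $\hat\zeta_j=\chi_1\zeta+(1-\chi_1)\zeta_0$ satisfies $\mathcal R(\hat\zeta_j)\le-\gamma'$ on all of $\R$.

Do this for both indices and let $V=\exp(\int_0^u\hat\zeta_1+\int_0^v\hat\zeta_2)$, which is comparable to $V_\theta$. By \eqref{infty}, $LV/V\to-\infty$ as $x+y\to\infty$. If $x+y$ stays bounded and $z_i\to-\infty$, then $LV/V-\mathcal R(\hat\zeta_j)(z_j)\to0$ uniformly. Hence $LV\le-\gamma V$ outside a compact set. On $\cS$ in the confined case only $i=2$ is needed, and we take $\hat\zeta_2=-q+\eps_0e^v$.
\end{proof}

\begin{thm}\label{thm:erg}
Let $\lambda>0$ and $\rho\in[-1,1]$.
\begin{itemize}
\item[\rm(a)] There is a unique invariant probability measure $\mu^*$, and its support is $\cS$. For every initial value and every locally bounded $\varphi\in L^1(\mu^*)$, the time averages of $\varphi(Z)$, in continuous or in integer time, converge a.s.\ to $\mu^*(\varphi)$.
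\item[\rm(b)] For $\theta\in(0,\infty)^2$ and $t>0$, the essential spectral radius of $P_t$ on $\cM_\theta$ is $e^{-t\Gamma(\theta)}$.
\item[\rm(c)] An estimate
\begin{equation}\label{exp}
\|P_t(z,\cdot)-\mu^*\|_\theta\le Ce^{-\gamma t}V_\theta(z)\quad\text{for all }z\text{ and }t\ge0
\end{equation}
holds with some $\gamma>0$ if and only if $\Gamma(\theta)>0$, and such $\theta$ exist. The supremum of the admissible $\gamma$ is $\Gamma(\theta)$, unless $P_1$ has eigenvalues other than $1$ of modulus above $e^{-\Gamma(\theta)}$. In that case it is minus the logarithm of the largest such modulus.
\end{itemize}
In the confined case, {\rm(b)} and {\rm(c)} also hold on the state space $\cS$ with $\Lambda_1$ omitted from $\Gamma$.
\end{thm}

\begin{proof}
(b) Let $\gamma<\Gamma(\theta)$ and take $V$ from Lemma \ref{lm:lyap}, so that $P_tV\le e^{-\gamma t}V+C_t$. For compact $K$, the set $\{P_t(z,\cdot):z\in K\}$ is compact in $\cM_\theta$, by Proposition \ref{prop:reg}(a) and the bound on $P_tV_\theta^2$. Hence $\eta\mapsto(\1_K\eta)P_t$ is a compact operator. In the equivalent norm $|\eta|(V)$, the remaining part of $P_t$ has norm at most $e^{-\gamma t}+C_t/\inf_{K^c}V$. Letting $K\uparrow\R^2$ and $\gamma\uparrow\Gamma(\theta)$ gives the upper bound.

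Conversely, a compact operator maps the unit ball to a family that is tight with respect to the weight $V_\theta$. So if $|z^n|\to\infty$, the distance from $P_T$ to the compact operators is at least
$$\limsup_n\ \E_{z^n}\big[V_\theta(Z(T));\,|Z(T)|>|z^n|/2\big]/V_\theta(z^n).$$
For $z^n=(-n,-n^2)$, \eqref{lim} and Fatou's lemma bound this below by $e^{TQ(\theta)}$. For $z^n_i=-n$, $z^n_j=0$, Lemma \ref{lm:Lam}(c) bounds it below by $ce^{T\Lambda'}$, for any $\Lambda'<\Lambda_i(\theta_i)$. Take $T=lt$, extract $l$th roots and let $l\to\infty$.

(c) By Lemmas \ref{lm:Lam}(b) and \ref{lm:H}, $\Gamma(p,q)>0$ if $p$ is small and $q$ is much smaller. Suppose $\Gamma(\theta)>0$. Lemma \ref{lm:lyap} shows that $\sup_t\|P_t\|<\infty$ on $\cM_\theta$. Since mass is conserved, the spectral radius of $P_1$ is $1$. By (b), its spectrum on the unit circle consists of isolated eigenvalues of finite multiplicity, and boundedness of the powers excludes Jordan blocks.

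If $\eta$ is a corresponding eigenmeasure, then $|\eta|P_n\ge|\eta P_n|=|\eta|$, with equality because the masses agree. By \eqref{phase}, $\eta$ has constant phase. Thus the eigenvalue is $1$, and no nonzero eigenmeasure has mass zero. The eigenspace is therefore spanned by one probability measure $\mu^*$, which is invariant under every $P_t$ by commutation. The spectral radius formula on measures of mass zero gives \eqref{exp} and the stated supremum. Conversely, \eqref{exp} puts $P_t$ within $Ce^{-\gamma t}$ of a rank one operator, so $\gamma\le\Gamma(\theta)$ by (b). The same proofs work on $\cS$.

(a) Uniqueness follows from \eqref{exp}, and the support is given by Proposition \ref{prop:reg}(b). By \eqref{exp}, $\PP_z$ and $\PP_{\mu^*}$ agree on shift invariant events. Birkhoff's theorem then gives the strong laws.
\end{proof}

\section{Exponents of Permanence}\label{sec:per}

Let $\lambda>0$. By convexity, $\{k>0:\Lambda_i(k)<0\}$ is an interval $(0,k_i^*)$, and $\Lambda_i>0$ beyond $k_i^*$. In the confined case we redefine $k_1^*=\infty$. Put
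$$\cD=\{\theta:Q(\theta)<0\}\cap\big((0,k_1^*)\times(0,k_2^*)\big).$$
This set is nonempty. It is bounded if $\rho>-1$, since then $\theta^\top\Sigma\theta\ge c|\theta|^2$ on the positive quadrant. If $\rho=-1$, then $U^2_q$ is affine in $q$ with positive slope for large $u$. So $k_2^*<\infty$, and $\cD$ is again bounded. For $\xi\in[0,\infty)^2\setminus\{0\}$, with the convention $p/0=\infty$, let
$$\kappa(\xi)=\sup_{(p,q)\in\cD}\min\{p/\xi_1,\ q/\xi_2\}\in(0,\infty),\qquad \kappa_x=\kappa(1,0),\quad\kappa_y=\kappa(0,1).$$

\begin{thm}\label{thm:per}
Let $\lambda>0$ and $\rho\in[-1,1]$. Write $X=x^{\xi_1}y^{\xi_2}$ and $\tau_\eps=\inf\{t:X(t)<\eps\}$. Then
$$\lim_{\eps\to0}\frac{\ln\mu^*\{X<\eps\}}{\ln\eps}=\kappa(\xi),$$
and for every initial value, almost surely,
$$\lim_{\eps\to0}\frac{\ln\tau_\eps}{\ln(1/\eps)}=\kappa(\xi),\qquad\liminf_{t\to\infty}\frac{\ln X(t)}{\ln t}=-\frac1{\kappa(\xi)}.$$
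In particular, $\mu^*(X^{-k})$ is finite for $0<k<\kappa(\xi)$ and infinite for $k>\kappa(\xi)$.
\end{thm}

The Lyapunov functions of Lemma \ref{lm:lyap} give one half of each statement. For the other half we construct sufficiently likely excursions from two kinds of moves. In the first, species $i$ declines while species $j$ keeps a moderate density. In the second, both are rare. A separation argument then selects the right combination. Write $\cO_i(M)=\{z_i<-M,\ |z_j|<1\}$.

\begin{lm}\label{lm:face}
Let $k>k_i^*$. There is $M$ with the following property. For $z\in\cO_i(M)$ and $n\ge1$, with probability at least $e^{-k(n+M)}$ there is an integer time $l\le Cn$ at which $Z_i(l)\le z_i-n$ and $|Z_j(l)|<1$.
\end{lm}

\begin{proof}
Since $\Lambda_i(k)>0$, we can choose an integer $T$ for which the expectation in Lemma \ref{lm:Lam}(c) is at least $e^k+2$. The event $\bar Z_i(T)\ge-1$ contributes at most $e^k$. Put $\Delta=Z_i(T)-z_i$. By \eqref{lim}, Fatou's lemma and compactness of $[-1,1]$, there is $M$ such that
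$$\E_z\big[e^{-k\Delta};\,-M<\Delta<-1,\ |Z_j(T)|<1\big]\ge1\qquad\text{for }z\in\cO_i(M).$$
Call a time block of length $T$ good if this event occurs on it. A good block ends in $\cO_i(M)$. Hence
$$e^{-k(Z_i(lT)-z_i)}\1\{\text{the first $l$ blocks are good}\}$$
is a submartingale in $l$. Stop it when a block is bad or $Z_i$ has dropped by $n$. This takes at most $\lceil n\rceil$ blocks, and the stopped value is at most $e^{k(n+M)}$. Optional stopping gives the claim.
\end{proof}

Let $I(d)=\sup\{\theta\cdot d:Q(\theta)\le0\}$. Since $Q(0)=0$, we have $I(d)\ge0$.

\begin{lm}\label{lm:int}
Let $d\ne0$, $I(d)<\infty$ and $\delta>0$. There are an integer $T$ and numbers $\tau,M>0$ such that, for $z_1,z_2<-M$,
$$\PP_z\{|Z(T)-z+\tau d|<\delta\tau\}\ge e^{-(I(d)+\delta)\tau}.$$
\end{lm}

\begin{proof}
The set $\{Q\le0\}$ is bounded by an ellipse, a parabola or two parallel lines. So the finite supremum $I(d)$ is attained at a point $\theta$ with $Q(\theta)=0$ and $d=t_0\nabla Q(\theta)$ for some $t_0>0$. It follows that $I(d)=\frac12t_0\theta^\top\Sigma\theta$. With $\tau=T/t_0$,
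$$TG^0+\sigma W(T)+\tau d=\sigma\big(W(T)+T\sigma^\top\theta\big).$$
The probability that $|W(T)+T\sigma^\top\theta|<T^{2/3}$ is $e^{-\tau I(d)+o(T)}$. Fix a large $T$ and use \eqref{lim}.
\end{proof}

\begin{prop}\label{prop:route}
Let $k>\kappa(\xi)$. There is an open set $\cO$ meeting $\cS$ such that, for all large $n$,
$$\inf_{z\in\cO}\PP_z\{\xi\cdot Z(l)<-n\text{ for some integer }l\le Cn\}\ge e^{-kn}.$$
\end{prop}

\begin{proof}
Take $\kappa(\xi)<k_0<k$ and put $\theta^0=k_0\xi$. After rescaling $n$, it suffices to find $\Theta>0$ with the following property. For each small $\delta>0$ and all large $n$, uniformly over starting points in an open set meeting $\cS$, the process reaches
$$\{\theta^0\cdot z\le-(\Theta-O(\delta))n\}$$
at an integer time $O(n)$ with probability at least $e^{-(\Theta+O(\delta))n}$. The sets $\cO_2(M)$ and $\{z_1,z_2<-M\}$ always meet $\cS$. So does $\cO_1(M)$ outside the confined case, and we use it only when $k_1^*<\infty$.

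If $\theta_i^0\ge k_i^*$ for some $i$, apply Lemma \ref{lm:face} with exponent $\theta^0_i+\delta$ and take $\Theta=\theta^0_i$.

Otherwise the rectangle $\mathcal B=(\theta^0_1,k_1^*)\times(\theta^0_2,k_2^*)$ is nonempty. It is disjoint from $\{Q<0\}$, because $k_0>\kappa(\xi)$. Separating these convex sets, we find $d\ne0$ with
\begin{equation}\label{sep}
0\le I(d)\le\inf_{\theta\in\mathcal B}\theta\cdot d.
\end{equation}
Thus $d$ has a positive coordinate.

Neither coordinate of $d$ is zero. Indeed, if $d_j=0<d_i$, then \eqref{sep} says that $\theta_i\le\theta^0_i$ on $\{Q\le0\}$. But every value in $(\theta_i^0,k_i^*)$ is the $i$th coordinate of a point with $Q<0$. This follows from Lemma \ref{lm:Lam}(a), or, for $i=1$ in the confined case, from
$$\min_qQ(p,q)=-p(A_1+\alpha A_2/\beta)-A_2^2/(2\beta^2).$$

\emph{Case $d_1,d_2>0$.} By \eqref{sep}, $I(d)\le\Theta:=\theta^0\cdot d$. Start in $\{z_1,z_2<-M\}$ and apply Lemma \ref{lm:int} on $\lceil n/\tau\rceil$ consecutive blocks. If $\delta<\min d_i$, each successful block lowers both coordinates, so the lemma remains applicable. This gives the required bound.

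\emph{Case $d_i<0<d_j$.} Now \eqref{sep} gives $k_i^*<\infty$ and
$$k_i^*|d_i|+I(d)\le\Theta:=\theta_j^0d_j.$$
Let $M$ be as in Lemma \ref{lm:int}, with $\delta<d_j$. First use Lemma \ref{lm:face}, with exponent $k_i^*+\delta$, to reach $Z_i\le-(|d_i|+2\delta)n$ with $|Z_j|<1$. In one further unit of time, with probability bounded below independently of large $n$, $Z_j$ falls below $-M$ while $Z_i$ rises by at most a constant. This follows from \eqref{lim} and compactness, since $\bar Z_j$ is a non-degenerate diffusion.

Then apply Lemma \ref{lm:int} on $\lceil n/\tau\rceil$ blocks. At the block endpoints $Z_j$ decreases and $Z_i\le-\delta n+C<-M$, so the lemma remains applicable. At the end, $Z_i<0$ and $Z_j\le-(d_j-\delta)n$. The total probability is at least $\exp\{-(k_i^*|d_i|+I(d)+O(\delta))n\}$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:per}]
Let $0<k<\kappa(\xi)$ and choose $\theta\in\cD$ with $\theta_i>k\xi_i$ for both $i$. Then $X^{-k}\le CV_\theta$, and $\mu^*(V_\theta)<\infty$ by Theorem \ref{thm:erg}. Hence $\mu^*\{X<\eps\}\le C\eps^k$.

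For $z\in\cS$, the inequality $LV\le C$ from Lemma \ref{lm:lyap} and optional stopping give $\PP_z\{\tau_\eps\le T\}\le C(V(z)+T)\eps^k$. The Borel-Cantelli lemma along $\eps=e^{-n}$ yields $\liminf\ln\tau_\eps/\ln(1/\eps)\ge k$. From any other initial value the process enters $\cS$ in finite time, by Theorem \ref{thm:erg}(a), so the same conclusion holds.

Now let $\kappa(\xi)<k<k'$ and take $\cO$ from Proposition \ref{prop:route}. We have $\mu^*(\cO)>0$, and by stationarity
$$\mu^*(\cO)e^{-kn}\le(Cn+1)\,\mu^*\{X<e^{-n}\}.$$
This proves the first limit.

For the paths, start trials at successive integer-time visits to $\cO$ that are more than $Cn$ apart. Each trial reaches $\{X<e^{-n}\}$ with conditional probability at least $e^{-kn}$. The first $\lceil e^{k'n}\rceil$ trials all fail with probability at most $\exp(-e^{(k'-k)n})$, which is summable. Visits to $\cO$ have positive frequency, so almost surely these trials end by time $O(ne^{k'n})$. Thus $\limsup\ln\tau_\eps/\ln(1/\eps)\le k'$, which proves the second limit. It is equivalent to $\min_{s\le t}\ln X(s)/\ln t\to-1/\kappa(\xi)$. Evaluating at times of record minima gives the third.
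\end{proof}

\section{Rate of Convergence Near the Threshold}\label{sec:rate}

Fix all parameters except $a_2$, and suppose $\bar a=\pi f-\beta^2/2>0$, so that $\lambda=\bar a-a_2$. By Lemma \ref{lm:H} and convexity, for small $\lambda>0$ the function $\Lambda_2$ has its minimum at a point $q_\lambda\sim\lambda/\varsigma^2$, and $k_2^*\sim2\lambda/\varsigma^2$. Moreover,
$$\gamma_\lambda:=-\min_q\Lambda_2(q)=\frac{\lambda^2}{2\varsigma^2}+O(\lambda^3).$$

\begin{thm}\label{thm:rate}
For every $\rho\in[-1,1]$ there is $\lambda_0>0$ such that, if $0<\lambda<\lambda_0$, then for every $z$,
$$\limsup_{t\to\infty}\frac1t\ln\|P_t(z,\cdot)-\mu^*\|_{TV}=-\gamma_\lambda.$$
\end{thm}

Unless stated otherwise, constants in this section do not depend on small $\lambda$. Choose $\delta\in(0,\frac12)$ so small that $\Lambda(-\delta)\ge c$, $\delta\|w_{-\delta}\|_\infty\le1$, and $w_{-\delta}>0$ near $-\infty$. Then $H_{-\delta}\le Cy^\delta(1+x)$. Decreasing $\delta$ if necessary, choose a small $p>0$ such that
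$$Q(p,0),\ Q(p,-\delta),\ \Lambda_1(p)\le-c,\qquad pc_1/m_1\le\delta b_2,\qquad\delta\beta^2+p\alpha\beta\le a_2.$$
For $\theta=(p,q_\lambda)$ and small $\lambda$ we then have $\Gamma(\theta)=\gamma_\lambda$.

Let $\eps=\eps_0/2$ and $\Psi=x^{-p}y^\delta e^{\eps(x+y)}$. As $x\to0$ with $y$ bounded, $L\Psi/\Psi$ tends uniformly to
$$Q(p,-\delta)+\big(pg(y)-\delta b_2y\big)+\eps y(\delta\beta^2-p\Sigma_{12}-a_2)+\eps y^2(\tfrac12\eps\beta^2-b_2)\le Q(p,-\delta).$$
Together with \eqref{infty}, this gives $c_0,R>0$ such that
\begin{equation}\label{Psi}
L\Psi\le-c_0\Psi+C\1_{\mathcal K}\Psi,\qquad\mathcal K=\{1/R\le x\le R,\ y\le R\}.
\end{equation}
Since $|H_q|\le y^{-\operatorname{Re}q}e^{C|q||u|}$, there is also $q_1>0$ such that
\begin{equation}\label{small}
y\big(H_{-\delta}+\sup_{|q|\le q_1}|H_q|\big)/\Psi\to0\quad\text{as }|z|\to\infty.
\end{equation}
Dynkin's formula holds for initial measures in $\cM_\theta$ and smooth $\varphi$ with $|\varphi|+|\nabla\varphi|+|L\varphi|\le CV_\theta$, by the bound on $P_tV_\theta^2$. This covers $\Psi$, $H_{-\delta}$, and $H_q$ for $|q|\le q_1$ with $\operatorname{Re}q\le q_\lambda$.

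\begin{lm}\label{lm:noeig}
For small $\lambda>0$, $P_1$ has no eigenvalue on $\cM_\theta$ of modulus above $e^{-\gamma_\lambda}$ other than $1$.
\end{lm}

\begin{proof}
Suppose otherwise along a sequence $\lambda\to0$. Write $\gamma=\gamma_\lambda$ and $H=H_{q_\lambda}$. The eigenspace is finite dimensional, and $P_t$ acts on it as a continuous semigroup. So there is $\eta\ne0$ with
$$\eta P_t=e^{st}\eta,\qquad s\neq0,\qquad-\gamma<\operatorname{Re}s\le0.$$
Write $\eta=\omega\nu$ with $\nu=|\eta|$, normalized by $\nu(\Psi)=1$. The measure $\nu_t=e^{\gamma t}\nu P_t-\nu$ is nonnegative, and
\begin{equation}\label{def}
\nu_t(\varphi)=\int_0^te^{\gamma t'}\nu P_{t'}\big((L+\gamma)\varphi\big)dt'.
\end{equation}
Dividing by $t$ and letting $t\to0$ gives $\nu((L+\gamma)\varphi)\ge0$ whenever $\varphi\ge0$.

\emph{Step 1: $\nu$ does not escape to infinity.} By \eqref{LH}, $(L+\gamma)H_{-\delta}\ge(c-Cy)H_{-\delta}$ and $(L+\gamma)H=q_\lambda J_{q_\lambda}H$. On $\mathcal K$ we have $\Psi\le CH_{-\delta}$. So, for a large constant $C_1$ and any fixed $C_2$, the function $\varphi=\Psi-C_1H_{-\delta}+C_2H$ satisfies
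$$(L+\gamma)\varphi\le-\tfrac12c_0\Psi+Cy(H_{-\delta}+H).$$
On the set where $\Psi<C_1H_{-\delta}$, the quantities $x$, $1/x$ and $y$ are bounded. There $H\ge c$ and $H_{-\delta}\le C$, so $\varphi\ge0$ everywhere if $C_2$ is large. Integrating against $\nu$ and using \eqref{small}, we obtain a fixed compact set $K_0$ with $\nu(K_0)\ge c$.

\emph{Step 2: the phase becomes constant.} Fix a compact $K\supset K_0$, and take $T,K'$ from \eqref{phase}. By \eqref{def}, \eqref{small} and $P_t\Psi\le e^{Ct}\Psi$, we have $\nu_T(H)\le Cq_\lambda$. Hence $\nu_T(K')\to0$. Since $\nu P_T-|\eta P_T|\le\nu_T$ and $\nu(K)$ is bounded, \eqref{phase} gives
$$\iint_{K\times K}|\omega(z)-\omega(z')|^2\,\nu(dz)\nu(dz')\to0.$$
Multiply $\eta$ by a unimodular constant so that $\eta(K_0)\ge0$. Averaging over $z'\in K_0$, we conclude that $|\eta-\nu|(K)\to0$ for every compact $K$.

Take $\chi\in C_c^\infty$ with $\chi\ge\1_{K_0}$. The identity $s\eta(\chi)=\eta(L\chi)$ now shows that $\operatorname{Im}s\to0$. Thus $s\to0$.

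\emph{Step 3: contradiction.} Write $\Lambda(q)+\gamma=(q-q_\lambda)^2R_\lambda(q)$, where $R_\lambda(q)\to\varsigma^2/2$ as $(q,\lambda)\to0$. By Rouch\'e's theorem, the equation
$$q=q_\lambda-\sqrt{s+\gamma}\big/\sqrt{R_\lambda(q)}$$
has a solution $q\to0$. It satisfies $\Lambda(q)=s$, so $q\neq0$. Also $\operatorname{Re}q<q_\lambda$, because $|\arg\sqrt{s+\gamma}|<\pi/4$. Thus $\eta(LH_q)=s\eta(H_q)$, and \eqref{LH} gives $\eta(J_qH_q)=0$.

On the other hand, $J_qH_q\to J_0\ge b_2y$ locally uniformly. Step 2 and \eqref{small} give
$$\liminf\operatorname{Re}\eta(J_qH_q)\ge b_2\liminf\nu(y\1_{K_0})>0,$$
a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rate}]
By Lemma \ref{lm:noeig} and Theorem \ref{thm:erg}(c), the upper limit is at most $-\gamma_\lambda$. For the reverse inequality, fix a small $\lambda$ and a point $z$; constants may now depend on both. Put $\eta_t=P_t(z,\cdot)-\mu^*$, and suppose that $\|\eta_t\|_{TV}\le Ce^{-\gamma't}$ with $\gamma_\lambda<\gamma'<c_0$.

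We first extend this bound to unbounded test functions. Let $\tilde P_t$ be the semigroup killed at the rate $\Bbbk=C\1_{\mathcal K}$ from \eqref{Psi}. Then $\tilde P_t\Psi\le e^{-c_0t}\Psi$, and $\Bbbk\Psi$ is bounded. Duhamel's formula
$$\eta_t(\varphi)=\eta_0(\tilde P_t\varphi)+\int_0^t\eta_{t'}(\Bbbk\tilde P_{t-t'}\varphi)\,dt'$$
therefore gives $|\eta_t(\varphi)|\le Ce^{-\gamma't}$ for all $|\varphi|\le\Psi$.

For small real $q<0$, $\Lambda(q)$ is positive and $\eta_t(H_q)$ is bounded. Applying \eqref{LH} to $e^{-\Lambda(q)t}\eta_t(H_q)$ and letting $t\to\infty$, we get
\begin{equation}\label{cont}
\mu^*(H_q)=H_q(z)+q\int_0^\infty e^{-\Lambda(q)t}\eta_t(J_qH_q)\,dt.
\end{equation}
The right side is analytic in a neighborhood of $[0,k_2^*]$, since there $\operatorname{Re}\Lambda>-\gamma'$ and $|J_qH_q|\le C\Psi$. The left side is analytic for $|q|<q_1$, $\operatorname{Re}q<k_2^*$, since $\Gamma(p,q')>0$ for $0<q'<k_2^*$. So \eqref{cont} holds on $(0,k_2^*)$, and $\mu^*(H_q)$ stays bounded as $q\uparrow k_2^*$.

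But $\mu^*(LH_q)=0$ and $J_q\ge b_2y/2$. Hence
$$\mu^*(H_q)=q\,\mu^*(J_qH_q)/|\Lambda(q)|\to\infty\quad\text{as }q\uparrow k_2^*.$$
This contradiction completes the proof.
\end{proof}

\section{Degenerate Case}\label{sec:deg}

Let $|\rho|=1$. In the coordinates $(u,\ell)$ the noise acts on $u$ only, and $\dot\ell=h(u,\ell)$, where
$$h=-A_2-rA_1+rb_1x-b_2y+\frac{c_2x+rc_1y}{m_1+m_2x+m_3y},\qquad y=e^\ell x^r.$$

\begin{prop}\label{prop:hor}
At every point, $\partial_u^nh\ne0$ for some $n\ge1$. Consequently, the bracket conditions in Assumptions 3.1 and 3.2 of \cite{DDY} hold at every point for all parameters.
\end{prop}

\begin{proof}
The function $h(\cdot,\ell)$ is real analytic, so it suffices to show that it is not constant. As $u\to\infty$, it tends to $+\infty$ if $0<r<1$, and to $-\infty$ if $r<0$ or $r>1$. If $r=1$, it is an affine function of $x$ plus the strictly concave function $(c_2+c_1e^\ell)x/(m_1+(m_2+m_3e^\ell)x)$.

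Bracketing the drift $n$ times with the diffusion field $\alpha\partial_u$ gives a field with $\ell$-component $\alpha^n\partial_u^nh$. Together with $\alpha\partial_u$, these fields span $\R^2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:reg}]
(a) We use the stratification method; see \cite{DLS}. First, the derivative of $Z(t)$ in Cameron-Martin directions is almost surely onto $\R^2$. If it is not onto, there is a nowhere vanishing solution of $\dot\zeta=-DF(Z)^\top\zeta$ on $[0,t]$ with $\sigma^\top\zeta\equiv0$. This is impossible when $|\rho|<1$.

When $|\rho|=1$, it means that $\zeta_u\equiv0$ in the coordinates $(u,\ell)$. The equation for $\zeta_u$ then forces $\partial_uh(Z)\equiv0$ on $[0,t]$. The quadratic variation of $\partial_u^nh(Z)$ is $\alpha^2\int(\partial_u^{n+1}h(Z))^2$. By induction, outside a null set this would force $\partial_u^nh(z)=0$ for all $n\ge1$, contrary to Proposition \ref{prop:hor}.

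Take an orthonormal basis $(e_k)$ of the Cameron-Martin space, with Gaussian coordinates $g_k$. Up to a null set, Wiener space splits into countably many disjoint sets, on each of which $\det(\partial_{e_k}Z(t),\partial_{e_l}Z(t))\ne0$ for a fixed pair $(k,l)$. On such a set, condition on $W-g_ke_k-g_le_l$. Then $Z(t)=\Phi(g_k,g_l)$, and a convergent sequence of values of $(z,a_2)$ gives maps $\Phi_n\to\Phi$ in $C^1_{\rm loc}$.

The images under $\Phi_n$ of an integrable density carried by $\{\det D\Phi\ne0\}$ converge in total variation to its image under $\Phi$. To check this, approximate the density in $L^1$ by finite sums of continuous functions supported in small balls, on which $\Phi$ and eventually $\Phi_n$ are diffeomorphisms, and change variables. Integrating over the conditioning and summing over the sets proves (a).

(b) Wiener measure has full support, and the solution depends continuously on $W$. It therefore suffices to find a suitable driving path, which is immediate if $|\rho|<1$. For $|\rho|=1$ we follow the control argument of \cite{DDY}. The path $u(\cdot)$ can be prescribed freely, and by approximation we may take it piecewise constant.

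As $\ell\to-\infty$, $h(u,\ell)\to f(x)-A_2-r(A_1-b_1x)$. This limit is not constant and has $\pi$-mean $\lambda\ge0$, so it is positive somewhere. Hence $c^*>-\infty$. If $c^*<\infty$, then $h(\cdot,c^*)\le0$, so $\cS$ is invariant.

On any bounded range of levels $\ell$, we can make $h\le-c$ by taking $u$ near $-\infty$ if $r>0$, and near $+\infty$ if $r<0$. So $\ell$ can be lowered at will. At each level below $c^*$, some $u$ gives $h>0$. By compactness, $\ell$ can be raised through any compact range of such levels. At each of these levels some $u$ also gives $h=0$, so we can wait there for any length of time. A final quick change of $u$ brings the path arbitrarily close to any given point of $\cS$, at any sufficiently large time.
\end{proof}

\section{Discussion}\label{sec:dis}

We first compare with the earlier results. Permanence in \cite{DDY} means that for each $\eps>0$ some square $[\delta,\delta^{-1}]^2$ eventually has probability above $1-\eps$. Theorems \ref{thm:erg} and \ref{thm:per} show that the best choice is
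$$\delta=\eps^{1/\min\{\kappa_x,\kappa_y\}+o(1)}.$$
The existence of some exponential rate is due to \cite{HN} for $|\rho|<1$, and the framework of \cite{Be} is designed to give one under bracket conditions. To our knowledge, the exact exponents, the exact range of weights and the essential spectral radius are new even for independent noises. The leading term $\lambda^2/(2\varsigma^2)$ in Theorem \ref{thm:rate} is the known rate for a reflected Brownian motion with drift $\lambda$ toward the boundary and variance $\varsigma^2$; see \cite{LMT}.

For $\rho=0$, the shape of $\cD$ gives
$$\kappa_x=\min\{k_1^*,\,2A_1/\alpha^2\},\qquad\kappa_y=\min\{k_2^*,\,\hat q\},$$
where $\hat q$ is the positive root of $Q(\min\{k_1^*,A_1/\alpha^2\},\cdot)$. The value $k_2^*$ corresponds to a predator that declines while its prey keeps a moderate density. If $k_1^*<A_1/\alpha^2$, the value $\hat q$ corresponds to a predator that first depletes the prey and then starves.

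The second route can dominate. Take the Holling type II response $m_3=0$, with $\rho=0$ and $\lambda>0$, and put $k=c_1/(m_1b_2)$. Then $y^{kp}$ is a positive eigenfunction of $\cL^1_p$ with eigenvalue $Q(p,-kp)$. It is square integrable for the symmetrizing weight when $kp>A_2/\beta^2$. For large $k$ this condition holds at the positive zero of $p\mapsto Q(p,-kp)$, so that zero is $k_1^*$. Since $\Lambda_2$ does not depend on $b_2$, for all sufficiently small $b_2$ we obtain
$$\kappa_x=\frac{2(A_1+kA_2)}{\alpha^2+k^2\beta^2},\qquad\kappa_y=\frac{2(k\beta^2A_1-\alpha^2A_2)}{\beta^2(\alpha^2+k^2\beta^2)}<k_2^*.$$
Both exponents are of order $b_2$, although $\lambda$ is fixed.

One might hope that Theorem \ref{thm:rate} holds for all $\lambda>0$. This example disproves that. Put $a=a_2+\beta^2$. Since $Ly^{-1}\le ay^{-1}+b_2$, we have $\PP_z\{y(t)<e^{-2at}\}\le Ce^{-at}$. By Theorem \ref{thm:per}, $\mu^*\{y<e^{-2at}\}=e^{-2a\kappa_yt+o(t)}$. Hence, when $\kappa_y<1/2$,
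$$\liminf_{t\to\infty}\frac1t\ln\|P_t(z,\cdot)-\mu^*\|_{TV}\ge-2a\kappa_y.$$
The right side tends to $0$ as $b_2\to0$, while $\min\Lambda_2$ remains a fixed negative number.

Theorems \ref{thm:erg} and \ref{thm:per} cover the whole range $\lambda>0$. Away from the threshold, we have not located the isolated eigenvalues in Theorem \ref{thm:erg}(c), and we have not determined the exact exponent in the unweighted total variation norm. We have also not identified the subpolynomial corrections in Theorem \ref{thm:per}.

\begin{thebibliography}{99}

\bibitem{ADH} F. Avram, J.G. Dai and J.J. Hasenbein, Explicit solutions for variational problems in the quadrant, \emph{Queueing Syst.} 37 (2001), 259--289.

\bibitem{BS} P.H. Baxendale and D.W. Stroock, Large deviations and stochastic flows of diffeomorphisms, \emph{Probab. Theory Related Fields} 80 (1988), 169--215.

\bibitem{Be} M. Bena\"im, Stochastic persistence, arXiv:1806.08450.

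\bibitem{BBN} M. Bena\"im, A. Bourquin and D.H. Nguyen, Stochastic persistence in degenerate stochastic Lotka-Volterra food chains, arXiv:2012.01215.

\bibitem{BCS} M. Bena\"im, J. Colombo and E. Strickler, Stochastic persistence and extinction for degenerate stochastic Rosenzweig-MacArthur model, arXiv:2511.10113.

\bibitem{DM} J.G. Dai and M. Miyazawa, Reflecting Brownian motion in two dimensions: exact asymptotics for the stationary distribution, \emph{Stoch. Syst.} 1 (2011), 146--208.

\bibitem{DLS} Yu.A. Davydov, M.A. Lifshits and N.V. Smorodina, \emph{Local Properties of Distributions of Stochastic Functionals}, Amer. Math. Soc., 1998.

\bibitem{DDY} N.H. Du, N.H. Dang and G. Yin, Conditions for permanence and ergodicity of certain stochastic predator-prey models, \emph{J. Appl. Probab.} 53 (2016), 187--202; arXiv:1506.02774.

\bibitem{GM} O. Gottesman and B. Meerson, Multiple extinction routes in stochastic population models, arXiv:1112.4331.

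\bibitem{HN} A. Hening and D.H. Nguyen, Coexistence and extinction for stochastic Kolmogorov systems, \emph{Ann. Appl. Probab.} 28 (2018), 1893--1942.

\bibitem{LMT} R.B. Lund, S.P. Meyn and R.L. Tweedie, Computable exponential convergence rates for stochastically ordered Markov processes, \emph{Ann. Appl. Probab.} 6 (1996), 218--237.

\bibitem{NS} D.H. Nguyen and E. Strickler, A method to deal with the critical case in stochastic population dynamics, arXiv:2001.00895.

\bibitem{Wu} L. Wu, Essential spectral radius for Markov semigroups (I): discrete time case, \emph{Probab. Theory Related Fields} 128 (2004), 255--321.

\end{thebibliography}
\end{document}
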